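\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}[1]{\widetilde{X^{#1}}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Associativity of the product on orbifold polyvector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

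\begin{abstract}
For a finite abelian group $G$ acting on a smooth variety $X$,
C\u{a}ld\u{a}raru and Huang constructed a convolution product on the
polyvector field cohomology of $[X/G]$.  Their main theorem asserts that
it is associative when certain Bass--Quillen classes vanish.  The
construction depends on a formality isomorphism, and we show that with
the isomorphism they chose the assertion fails for the symmetric square
of a K3 surface.

We prove the theorem after a unipotent correction of that isomorphism,
with no hypothesis on Bass--Quillen classes.  The proof is short: the
corrected product is the leading term of the convolution product of the
derived loop space, and is therefore associative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a smooth variety in characteristic zero.  By work of
Kontsevich~\cite{K} and Calaque--Van den Bergh~\cite{CV}, its Hochschild
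cohomology ring is isomorphic to $\HT^*(X)=\bigoplus H^p(X,\wedge^qT_X)$
with the wedge product.  When a finite group $G$ acts on $X$, Arinkin,
C\u{a}ld\u{a}raru and Hablicsek~\cite{ACH} identified the Hochschild
cohomology of $[X/G]$, as a vector space, with the $G$-invariants in
\[
\HT^*(X;G)=\bigoplus_{g\in G}\HT^*(X;g),\qquad
\HT^*(X;g)=\bigoplus_{p+q=*}H^{p-c_g}(X^g,\wedge^qT_{X^g}\otimes\omega_g).
\]
Here $c_g$ and $\omega_g$ are the rank and the determinant of the normal
bundle of the fixed locus $X^g$.  We call $q$ the polyvector degree.

\subsection{}
For abelian $G$, C\u{a}ld\u{a}raru and Huang~\cite{CH} put a product on
this space.  They regard $\HT^*(X;g)$ as the distributions on the
linearization $\bL_{\tX{g}}$ of the derived fixed locus $\tX{g}$, and
push forward along
\[
\bL_{\tX{g}}\times^R_X\bL_{\tX{h}}\;\cong\;
\bL_{\tX{g}\times^R_X\tX{h}}\xrightarrow{\ \bL_m\ }\bL_{\tX{gh}},
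\]
where $m$ is composition of loops.  The first step needs a
\emph{formality isomorphism} between the structure complexes of the two
spaces.  Their main result~\cite[Theorem A]{CH} says that this
construction defines an operation, that the operation is the wedge
product for trivial $G$, and that it is associative if the Bass--Quillen
classes of all the sequences $X^g\cap X^h\subset X^g\subset X$ vanish.

Write $\phi$ for the formality isomorphism chosen in~\cite[Section
4]{CH}.  With that choice the last assertion is false (Theorem B), so
the theorem cannot be proved exactly as it stands.  We keep the
construction and correct $\phi$ by an automorphism which is the identity
on cohomology sheaves.  All the assertions then hold, and the hypothesis
can be dropped.

\subsection{Theorem A}
{\em Let a finite abelian group $G$ act on a smooth variety $X$.  With
the formality isomorphisms of Definition~\ref{def:product}, the
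construction of~\cite[Section 3]{CH} defines a $G$-equivariant operation
$*$ on $\HT^*(X;G)$ with the following properties.
\begin{enumerate}
\item It is associative.
\item It is the wedge product on the untwisted sector $\HT^*(X)$, in
particular when $G$ is trivial.
\item On $\HT^*(X;g)\otimes\HT^*(X;h)$ it agrees with the uncorrected
operation, defined by $\phi$, if $X^g$ and $X^h$ are transverse along
every non-affine component of $X^g\cap X^h$.
\end{enumerate}}

By (3), the uncorrected operation is itself associative in the two
cases singled out in~\cite{CH}: affine $X$, and an abelian variety with
$\Z/2\Z$ acting by negation.

\subsection{Theorem B}
{\em Let $S$ be a complex projective K3 surface, and let $G=\Z/2\Z$
exchange the factors of $X=S\times S$.  Then all the Bass--Quillen
classes vanish, but the uncorrected operation is not associative, even
on $G$-invariants.}

\subsection{}
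The argument in~\cite{CH} compares formality isomorphisms for triple
intersections, using Huang's theorem on the functoriality of HKR
isomorphisms~\cite{H}.  We need neither.  The derived fixed loci form a
group over $X$, so convolution \emph{before} linearizing is an
associative product $\cup$.  We show that $\cup$ respects the filtration
by $2q+c_g$ and that $*$ is its leading term.  The one estimate behind
this is that a nonlinear monomial in variables of weights $1$ and $2$
has weight at least $2$.

\subsection{}
Several ingredients come from earlier work.  Lemma~\ref{lem:ACH} and its
proof are taken from~\cite{ACH}; see also Grivaux~\cite{G2}.  Negron and
Schedler~\cite{NS} computed the associated graded of orbifold Hochschild
cohomology for the filtration by $q+c_g$, in which non-transverse
intersections contribute nothing.  The suggestion to look for a
different filtration appears in the introduction of~\cite{CH}.  For
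symplectic actions $q+c_g/2$ is one of the two degrees proposed there,
following Chen and Ruan~\cite{CR}.  One of our two corrections compares
a formality isomorphism with its dual, as in Kashiwara's approach to the
Todd class, developed by Grivaux~\cite{G1}.  Huang and Xu~\cite{HX}
verified the Bass--Quillen hypothesis and computed the product
of~\cite{CH} for quotients of Fermat hypersurfaces.

\subsection{Plan of the paper}
Section 2 collects background.  Section 3 defines the product, using two
propositions which are proved in Section 4.  Section 5 deduces Theorem
A.  Section 6 proves Theorem B, by an argument which does not use
Sections 4 and 5.

\subsection{Conventions}
Varieties are smooth over a field of characteristic zero; in particular
fixed loci of finite groups are smooth.  We suppress pushforwards along
affine maps to $X$, and write $\otimes_X$ for the derived tensor product
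in $D(X)$.  Fixed loci may be disconnected.  Ranks and codimensions are
then locally constant functions, and we argue one component at a time.

\section{Background}

We recall the formality of derived intersections, and restate the
notions of~\cite{CH} in terms of structure complexes.

\subsection{Three standard facts}\label{facts}
Let $S$ be a smooth variety.
\begin{enumerate}
\item[(a)] There is a natural HKR isomorphism
$\bT_S[-1]\cong S\times^R_{S\times S}S$ of derived schemes over $S$,
inducing the usual identification
$\Tor_1^{S\times S}(\cO_S,\cO_S)=\Omega_S$~\cite{BN,TV}.
\item[(b)] Let $Y,Z\subset S$ be smooth closed subvarieties whose
scheme-theoretic intersection $W$ is smooth.  The dual excess bundle is
$E^\vee=N^\vee_{Y/S}|_W\cap N^\vee_{Z/S}|_W\subset\Omega_S|_W$.  The
Koszul complex gives an isomorphism of algebras
$\Tor^S_*(\cO_Y,\cO_Z)=\wedge^*E^\vee$, natural in
$(S,Y,Z)$~\cite[Appendix A]{CKS}.
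\item[(c)] Put $(-)^\dagger=R\mathscr{H}om(-,\cO_S)$.  For a vector
bundle $F$ on a smooth closed subvariety $Y$ of codimension $c$,
Grothendieck duality gives $F^\dagger=F^\vee\otimes\det N_{Y/S}[-c]$.
\end{enumerate}

\begin{Lemma}[\cite{ACH}]\label{lem:ACH}
In the situation of {\rm(b)}, a projection of $\Omega_S|_W$ onto
$E^\vee$ determines an isomorphism $\bE[-1]\cong Y\times^R_SZ$ over
$Y\times Z$.  Hence there is an isomorphism in $D(S)$
\begin{equation}\label{eq:split}
F\otimes_SF'\;\cong\;\bigoplus_nF|_W\otimes F'|_W\otimes\wedge^nE^\vee[n],
\end{equation}
natural in perfect complexes $F\in D(Y)$ and $F'\in D(Z)$.  The unit
$\cO_S\to\cO_Y\otimes_S\cO_Z$ factors through the summand $n=0$.
\end{Lemma}

\begin{proof}
The projection and (a) give maps over $Y\times Z$
\[
\bE[-1]\lra\bT_S[-1]|_W\cong W\times^R_{S\times S}S\lra
(Y\times Z)\times^R_{S\times S}S=Y\times^R_SZ.
\]
The composite is the identity on the classical scheme $W$.  By the
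naturality in (b), on $\sH^{-1}$ it induces the inclusion
$E^\vee\to\Omega_S|_W$ followed by the projection.  Both cohomology
algebras are exterior algebras on $\sH^{-1}$, so the composite is an
isomorphism.

By base change, $F\otimes_SF'$ is obtained by pulling $F\boxtimes F'$
back to $Y\times^R_SZ$ and pushing forward to $S$ through $Z$.  Doing
this on $\bE[-1]$ gives~\eqref{eq:split}.  The last claim holds because
$\bE[-1]\to S$ factors through the bundle projection to $W$.
\end{proof}

\subsection{Derived fixed loci}\label{loops}
From now on $G$ is a finite abelian group acting on $X$.  Let $\Delta^g$
be the graph of $g$, and regard
$\tX{g}=\Delta\times^R_{X\times X}\Delta^g$ as a derived scheme over
$\Delta=X$.  The dual excess bundle consists of the pairs $(\xi,-\xi)$
with $g^*\xi=\xi$.  It is isomorphic to $\Omega_{X^g}$, and averaging
the first entry over the powers of $g$ gives a projection onto it.
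Lemma~\ref{lem:ACH} yields the orbifold HKR isomorphism
$\bT_{X^g}[-1]\cong\tX{g}$.  We use it to identify the structure complex
of $\tX{g}$ with
\[
A_g=\bigoplus_qA_g^q,\qquad A_g^q=\Omega^q_{X^g}[q].
\]
By (c), $\HT^*(X;g)$ is the space of distributions
$\Hom^*_X(A_g,\cO_X)$, and polyvector degree $q$ corresponds to the
summand $A_g^q$.

The union of the $\tX{g}$ is the pullback to $X$ of the derived loop
space of $[X/G]$, so it is a group over $X$.  Write
\[
m:\tX{g,h}=\tX{g}\times^R_X\tX{h}\lra\tX{gh},\qquad
\mu=m^*:A_{gh}\lra A_g\otimes_XA_h
\]
for its multiplication.  Since $m$ is associative, so is the product on
$\HT^*(X;G)$ given by
\[
\alpha\cup\beta=(\alpha\otimes\beta)\circ\mu .
\]

\subsection{Linearization}\label{lin}
For $P\in D(X)$ put $\sH(P)=\bigoplus\sH^n(P)[-n]$.  The linearization
$\bL_{\widetilde W}$ of a derived scheme $\widetilde W$ is defined
in~\cite{CH} as the total space of the normal complex of its classical
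truncation $W$.  Every $\widetilde W$ that we linearize is isomorphic to
the total space of $V[-1]$, for a vector bundle $V$ on a smooth $W$.
The cotangent complex of $W\to\widetilde W$ is then concentrated in
degree $-2$, where it is naturally $\sH^{-1}(\cO_{\widetilde W})$
(see~\cite[Theorem 7.4.3.1]{L}).  Hence
\[
\cO_{\bL_{\widetilde W}}=\Sym\bigl(\sH^{-1}(\cO_{\widetilde W})[1]\bigr)
=\sH(\cO_{\widetilde W}),
\]
and the linearization of a map $f$ acts on functions by $\sH(f^*)$.

\section{Definition of the product}

We recall the construction of~\cite{CH} and then specify the formality
isomorphism to be used in it.  The two propositions needed for this are
proved in the next section.

\subsection{The convolution construction}
Fix $g,h\in G$.  By~(\ref{lin}), the structure complexes of
$\bL_{\tX{g}}\times^R_X\bL_{\tX{h}}$ and $\bL_{\tX{g,h}}$ are
$A_g\otimes_XA_h$ and $C=C_{g,h}=\sH(A_g\otimes_XA_h)$, and pullback
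along $\bL_m$ is
\[
\ell=\sH(\mu):A_{gh}\lra C.
\]
By a \emph{formality isomorphism} we mean an isomorphism
$\Phi:C\to A_g\otimes_XA_h$ in $D(X)$ with $\sH(\Phi)=\id$.  Given
$\Phi$, the construction of~\cite[Section 3]{CH} is the operation
\begin{equation}\label{eq:CH}
\HT^*(X;g)\otimes\HT^*(X;h)\lra\HT^*(X;gh),\qquad
(\alpha,\beta)\longmapsto(\alpha\otimes\beta)\circ\Phi\circ\ell .
\end{equation}

\subsection{The uncorrected isomorphism}\label{phi}
Let $W=X^g\cap X^h$, and let $r$ be the rank of the excess bundle $E$ of
this intersection.  Averaging over the powers of $g$, $h$ and $gh$ gives
commuting projectors $\pi_g$, $\pi_h$, $\pi_{gh}$ on $\Omega_X|_W$, and
$(1-\pi_g)(1-\pi_h)$ projects onto $E^\vee$.  Apply Lemma~\ref{lem:ACH}
to $X^g,X^h\subset X$, and base change along the bundle projection
$\tX{g}\times\tX{h}\to X^g\times X^h$.  This identifies $\tX{g,h}$, over
$\tX{g}\times\tX{h}$, with the total space of $M^\vee[-1]$, where
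\[
M=\Omega_{X^g}|_W\oplus\Omega_{X^h}|_W\oplus E^\vee .
\]
Pushing forward to $X$ through the second factor, we get $C=\Sym(M[1])$
and the formality isomorphism $\phi$ of~\cite[Section 4]{CH}.

From now on we use $\phi$ to identify $A_g\otimes_XA_h$ with $C$.  By
construction this is an identification of algebras in $D(X)$, and
\[
A_g^q\otimes_XA_h^{q'}=\bigoplus_{n=0}^rC^{q,q',n},\qquad
C^{q,q',n}=\Omega^q_{X^g}|_W\otimes\Omega^{q'}_{X^h}|_W\otimes
\wedge^nE^\vee\,[q+q'+n].
\]
The projection $p_2:\tX{g,h}\to\tX{h}$ becomes a linear map of shifted
bundles over $X$, so
\begin{equation}\label{eq:p2}
p_2^*=\sH(p_2^*):A_h\lra C_{g,h}.
\end{equation}
Formality isomorphisms are now the automorphisms $v$ of $C$ with
$\sH(v)=\id$.  We call these \emph{unipotent}.  Indeed, the component
$\wedge^iM[i]\to\wedge^jM[j]$ of such a $v$ is the identity for $j=i$,
and is zero for $j<i$ because sheaves have no negative Ext groups.

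\subsection{Weights}
Write $M=M_1\oplus M_2$, where
\[
M_1=(1-\pi_{gh})E^\vee,\qquad
M_2=\Omega_{X^g}|_W\oplus\Omega_{X^h}|_W\oplus\pi_{gh}E^\vee .
\]
Give the summand $\wedge^aM_1\otimes\wedge^bM_2[a+b]$ of $C$ the
\emph{weight} $a+2b$, and give $A^s_{gh}$ the weight $2s$.  Then
\begin{equation}\label{eq:top}
C^{q,q',r}\text{ has weight }2q+2q'+c_g+c_h-c_{gh}.
\end{equation}
To see this, diagonalize $g$ and $h$ on a geometric fiber of
$\Omega_X|_W$.  An eigenline fixed by $g$ or by $h$ contributes $0$ to
$c_g+c_h-c_{gh}$.  The remaining eigenlines span $E^\vee$, and each
contributes $2$ if it is fixed by $gh$ and $1$ if it is not.

\begin{Proposition}\label{prop:u}
The map $\ell$ preserves weights.  There is a unipotent automorphism $u$
of $C$ such that $\mu=u\circ\ell$ and no component of $u$ lowers the
weight.
\end{Proposition}

\begin{Proposition}\label{prop:theta}
Let $t:C\to C$ be the projector onto $\bigoplus_{q,q'}C^{q,q',r}$.
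There is a unipotent automorphism $\theta$ of $C$ such that
$(\alpha\otimes\beta)\circ\theta=(\alpha\otimes\beta)\circ t$ for all
$\alpha\in\HT^*(X;g)$ and $\beta\in\HT^*(X;h)$.
\end{Proposition}

\begin{Definition}\label{def:product}
Let $u$ and $\theta$ be the automorphisms constructed in Section 4, and
let $u_0$ be the sum of the weight-preserving components of $u$.  Since
$\sH(u)=\id$, also $\sH(u_0)=\id$.  The \emph{corrected formality
isomorphism} is $\Phi=\phi\circ\theta\circ u_0$, and $*$ is the
resulting operation~\eqref{eq:CH}.  Thus
\begin{equation}\label{eq:star}
\alpha*\beta=(\alpha\otimes\beta)\circ\theta\circ u_0\circ\ell
=(\alpha\otimes\beta)\circ t\circ u_0\circ\ell .
\end{equation}
\end{Definition}

\section{The two corrections}

The automorphism $u$ comes from the group law of the loop space, and
$\theta$ comes from duality.

\begin{proof}[Proof of Proposition~\ref{prop:u}]
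The map $\ell$ is a map of sheaves of graded algebras.  So it preserves
weights if its component $\Omega_{X^{gh}}\to E^\vee$ lands in
$\pi_{gh}E^\vee$.  This component is induced on $\sH^{-1}$ by
\[
X^g\times^R_XX^h\lra\tX{g,h}\xrightarrow{\ m\ }\tX{gh}.
\]
These maps commute with all automorphisms of the $G$-variety $X$.  As
$G$ is abelian, $gh$ is such an automorphism.  It acts trivially on
$\Omega_{X^{gh}}$, so the image is $gh$-invariant, as required.

Because the $\tX{g}$ form a group, $(p_1,m):\tX{g,h}\to\tX{g,gh}$ is an
isomorphism over $X$.  It induces an isomorphism of algebras
$\kappa:C_{g,gh}\to C_{g,h}$ with $\mu=\kappa\circ p_2^*$.  Set
\[
u=\kappa\circ\sH(\kappa)^{-1}.
\]
This is a unipotent automorphism of the algebra $C$.  By~\eqref{eq:p2}
for the pair $(g,gh)$ we have $\ell=\sH(\kappa)\circ p_2^*$, and so
$u\circ\ell=\mu$.

On $M_1[1]$ and $M_2[1]$, the map $u$ is the inclusion plus components
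in $\wedge^jM[j]$ with $j\geq2$.  The latter have weight at least $2$,
so $u$ does not lower the weight of the generators.  Since $u$ is
multiplicative, its composite with the multiplication map
\[
(M_1[1])^{\otimes_Xa}\otimes_X(M_2[1])^{\otimes_Xb}\lra
\wedge^aM_1\otimes\wedge^bM_2[a+b]\qquad(a+b\geq1)
\]
has no component of weight less than $a+2b$.  It remains to see that
this multiplication map has a section in $D(X)$.  Averaging over
$\langle g,h\rangle$ splits $N^\vee_{W/X}\subset\Omega_X|_W$,
so~\eqref{eq:split} applies with $Y=Z=W$.  It shows that, for vector
bundles $F,F'$ on $W$, the truncation $F\otimes_XF'\to F\otimes_WF'$ has
a section.  Iterate this, and use that exterior powers are summands of
tensor powers in characteristic zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
We define $\theta$ on each summand $P=A_g^q\otimes_XA_h^{q'}$.  By
(\ref{facts}c) we have $P^\dagger=F\otimes_XF'$, where
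\[
F=\wedge^qT_{X^g}\otimes\omega_g[-q-c_g],\qquad
F'=\wedge^{q'}T_{X^h}\otimes\omega_h[-q'-c_h].
\]
Let $P^\dagger=\bigoplus_{n=0}^rQ_n$ be the
decomposition~\eqref{eq:split}.  Classes $\alpha$ and $\beta$ of
polyvector degrees $q$ and $q'$ are morphisms $\cO_{X^g}\to F[i]$ in
$D(X^g)$ and $\cO_{X^h}\to F'[j]$ in $D(X^h)$.  The transpose of the
distribution $\alpha\otimes\beta:P\to\cO_X[i+j]$ is the composite
\[
\cO_X\lra\cO_{X^g}\otimes_X\cO_{X^h}\lra F\otimes_XF'[i+j].
\]
By Lemma~\ref{lem:ACH}, the first map factors through the summand $n=0$
and the second preserves $n$.  Hence, in the dual decomposition
$P=\bigoplus Q_n^\dagger$, the distribution $\alpha\otimes\beta$
vanishes on $Q_n^\dagger$ for every $n>0$.

The codimension of $W$ is $c_g+c_h-r$.  So (\ref{facts}c) shows that
$Q_{r-n}^\dagger$ is a sheaf placed in degree $-(q+q'+n)$, as is
$C^{q,q',n}$.  Both are therefore identified with the same shifted
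cohomology sheaf of $P$.  Let $\theta$ map $C^{q,q',n}$ to the summand
$Q^\dagger_{r-n}$ by this identification.  Then $\theta$ is unipotent,
and $(\alpha\otimes\beta)\circ\theta$ vanishes on $C^{q,q',n}$ for
$n<r$.  On $C^{q,q',r}$, the summand of $P$ of lowest cohomological
degree, a unipotent automorphism of $P$ is the identity.
\end{proof}

\section{Associativity of the product}

We compare $*$ with the associative product $\cup$ of~(\ref{loops}), and
deduce Theorem A.  Grade $\HT^*(X;G)$ by giving a class of polyvector
degree $q$ on a component of $X^g$ the \emph{level} $2q+c_g$.

\begin{Proposition}\label{prop:leading}
If $\alpha$ and $\beta$ have levels $a$ and $b$, then $\alpha*\beta$ has
level $a+b$, and
\[
\alpha\cup\beta=\alpha*\beta+(\text{terms of level less than }a+b).
\]
\end{Proposition}

\begin{proof}
We may take $\alpha\in\HT^*(X;g)$ and $\beta\in\HT^*(X;h)$ of polyvector
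degrees $q$ and $q'$.  Both products are sums over the components of
$W$, and we consider one of them.  Put $N=a+b-c_{gh}$.
By~\eqref{eq:top}, the summand $C^{q,q',r}$ has weight $N$, while the
other summands of $A_g^q\otimes_XA_h^{q'}$ have smaller weights.  So
$\alpha\otimes\beta$ vanishes in weights greater than $N$, and its part
of weight $N$ is $(\alpha\otimes\beta)\circ t$.

By Proposition~\ref{prop:u}, $\mu=u\circ\ell$ maps $A^s_{gh}$ to weights
at least $2s$, and the component of weight $2s$ is $u_0\circ\ell$.
Hence $\alpha\cup\beta$ vanishes on $A^s_{gh}$ if $2s>N$, and agrees
there with~\eqref{eq:star} if $2s=N$.  Also~\eqref{eq:star} vanishes on
$A^s_{gh}$ if $2s\neq N$.  Since distributions on $A^s_{gh}$ have level
$2s+c_{gh}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem A]
Every step of the construction is natural for automorphisms of the
$G$-variety $X$, so $*$ is $G$-equivariant.

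(1) Let $\alpha,\beta,\gamma$ have levels $a,b,c$.  By
Proposition~\ref{prop:leading}, both $(\alpha*\beta)*\gamma$ and
$\alpha*(\beta*\gamma)$ are the component of level $a+b+c$ of
$\alpha\cup\beta\cup\gamma$.

(3) We may again work on one component of $W$.  If the intersection is
transverse there, then $E=0$.  So $t=\id$, and $\wedge^jM[j]$ has weight
$2j$, whence $u_0=\id$.  Suppose instead that the component is affine,
of codimension $c$.  By (\ref{facts}c), every morphism
$\delta:C\to\cO_X[d]$ vanishes on $\wedge^jM[j]$ for $j\neq d-c$.  For
unipotent $v$ this applies to both $\delta$ and $\delta\circ v$.  They
agree on the remaining summand, because the diagonal components of $v$
are identities.  So $\delta\circ v=\delta$.  In both cases
\eqref{eq:star} reduces to $(\alpha\otimes\beta)\circ\ell$, which is the
uncorrected operation.

(2) For $g=h=e$ we have $\alpha*\beta=(\alpha\otimes\beta)\circ\ell$
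by (3).  The map $m$ restricts to the identity on each factor, so on
generators $\ell$ is the diagonal $\Omega_X\to\Omega_X\oplus\Omega_X$.
Thus $\ell$ is the standard coproduct of $\Sym(\Omega_X[1])$, whose dual
is the wedge product.
\end{proof}

\section{The uncorrected product}

In this section we prove Theorem B and draw a consequence for other
possible corrections.

\subsection{}\label{props}
Let $X=S\times S$ and $G=\{e,\tau\}$, so that $X^\tau=S$ is the
diagonal.  Denote the uncorrected operation by a dot.  We use only the
following three of its properties.
\begin{enumerate}
\item[(i)] On $\HT^*(X;e)$ it is the wedge product.
\item[(ii)] The map $\HT^*(X;e)\otimes\HT^*(X;\tau)\to\HT^*(X;\tau)$
adds polyvector degrees.
\item[(iii)] For $\alpha,\beta\in\HT^*(X;\tau)$, the product
$\alpha\cdot\beta$ is the pushforward of $\alpha\otimes\beta$ along a
map $\bL_{\tX{\tau}}\times^R_X\bL_{\tX{\tau}}\to\bL_{\tX{e}}$ of derived
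schemes over $X$.
\end{enumerate}
The first two are the case $E=0$ of the description
in~\cite[(7.1)]{CH}.  The third is the definition in~\cite[Section
3]{CH}, since $\phi$ comes from an isomorphism of derived schemes over
$X$.  In particular, it does not matter which variant of the HKR
isomorphism is used to build $\phi$.

\begin{proof}[Proof of Theorem B]
The Bass--Quillen class of $W\subset X^g\subset X$ lies in
\[
\Ext^1_W(N_{W/X^g}\otimes N_{X^g/X}|_W,\;N_{X^g/X}|_W),
\]
see~\cite{H}.  If $g=e$ then $X^g=X$, and if $g=\tau$ then $W=X^g$.  In
either case the group is zero.

For $\alpha\in\HT^*(X;g)$, let $\epsilon(\alpha)\in H^*(X,\cO_X)$ be the
composite of $\alpha$ with the unit $\cO_X\to A_g$.  For $g=e$ this is
the component of polyvector degree zero.  Pullback along a map over $X$
preserves units, so (iii) gives
\[
\epsilon(\alpha\cdot\beta)=\epsilon(\alpha)\,\epsilon(\beta)
\qquad\text{for }\alpha,\beta\in\HT^*(X;\tau).
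\]

We have $H^*(X,\cO_X)=\C[\eta_1,\eta_2]/(\eta_1^2,\eta_2^2)$, where
$\eta_1,\eta_2$ are the two pullbacks of a generator of $H^2(S,\cO_S)$.
The canonical bundle of $X$ is trivial, so
\[
\epsilon:\HT^2(X;\tau)=\Ext^2_X(\cO_S,\cO_X)\lra H^2(X,\cO_X)
\]
is Serre dual to the restriction $H^2(X,\cO_X)\to H^2(S,\cO_S)$.  The
kernel of the restriction is spanned by $\eta_1-\eta_2$.  The image of
$\epsilon$ is the orthogonal of this kernel, which is spanned by
$\eta_1+\eta_2$.  Choose $\xi\in\HT^2(X;\tau)$ with
$\epsilon(\xi)=\eta_1+\eta_2$.

Let $\nu\in H^0(X,\wedge^4T_X)$ be the wedge product of the two
pullbacks of a nonzero bivector field on $S$.  It trivializes
$\wedge^4T_X$.  By (ii), the class $\nu\cdot\xi$ has polyvector degree
$4$ on a surface, so it vanishes.  Hence
\[
(\nu\cdot\xi)\cdot\xi=0.
\]
By (i), multiplication by $\nu$ kills the classes of positive polyvector
degree in $\HT^*(X;e)$.  Hence
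\[
\nu\cdot(\xi\cdot\xi)=\epsilon(\xi\cdot\xi)\,\nu
=(\eta_1+\eta_2)^2\,\nu=2\eta_1\eta_2\,\nu\neq0
\quad\text{in }H^4(X,\wedge^4T_X).
\]
Finally, $\nu$ is invariant because bivector fields commute, and
$\xi\in H^0(S,\omega_\tau)$ is invariant because $\tau$ acts by $-1$ on
a normal bundle of rank two.
\end{proof}

\subsection{}
In~\cite[(5.4), (6.1)]{CH}, compatibilities between linearizations are
reduced to compatibilities between the underlying fixed loci.  For the
triple $(e,\tau,\tau)$ the latter hold trivially.  So it is this
reduction, which discards the bundles $T_{X^g}$, that fails in the
example.

\subsection{}
Our $\Phi$ is an isomorphism of structure complexes in $D(X)$, which is
all that~\eqref{eq:CH} requires.  In general it does not respect their
algebra structures.  This cannot be avoided if the products with the
untwisted sector are to stay unchanged, since no operation with the
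three properties in~(\ref{props}) is associative.

If one insists on an isomorphism of derived schemes, one can take
$\phi\circ u$, which comes from one by construction.
Then~\eqref{eq:CH} is the product $\cup$, so it is again associative for
all $X$ and $G$.  On the untwisted sector, however, it need not be the
wedge product.

\subsection{Open question}
By Proposition~\ref{prop:leading}, $(\HT^*(X;G),*)$ is bigraded by
degree and level, and it is the associated graded algebra of
$(\HT^*(X;G),\cup)$.  Are the two algebras isomorphic, at least on
$G$-invariants?  This is the form that~\cite[Conjecture A]{CH} takes for
the corrected product.

\end{document}
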